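\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\uI}{\underline{I}}
\newcommand{\oI}{\overline{I}}

\begin{document}
\title[Metric-level large deviations in last passage percolation]{A Sharp Criterion for the Metric-Level Large Deviation Principle in Last Passage Percolation}
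\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider last passage percolation on $\Z^d$ with i.i.d.\ non-negative weights that have an exponential moment. We determine exactly when the rescaled passage time, as a function of both endpoints, satisfies a large deviation principle at speed $n$ in the hypograph topology. For $d=2$ it always does. For $d\ge3$ it does if and only if $-t^{-1}\log\PP(w\ge t)$ has a limit in $(0,\infty]$. This extends a planar theorem of Agarwal for unbounded weights, and corrects its formulation. The rate function is the lower semi-continuous envelope of the cost of finite planted networks that remember the microscopic order of lattice layers. In general these networks include lines of abnormally low weight. In the plane such lines can be removed by Pitman transforms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

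\section{Introduction}

Let $d\ge2$ and attach i.i.d.\ weights $w_x$ with law $\mu$ on $[0,\infty)$ to the sites of $\Z^d$. Order $\R^d$ coordinatewise, and call a totally ordered set of sites a \emph{chain}. For a bounded set $A\subset\R^d$, let $T(A)$ be the largest total weight of a chain in $A$. For a box $u=[p,q]$ with $p\le q$, this is the last passage time from $\lceil p\rceil$ to $\lfloor q\rfloor$. We study the function
\[
T_n(u):=T(nu)/n .
\]
Throughout we assume that $\mu$ has an exponential moment, that is,
\begin{equation}\label{eq:mom}
\theta_*:=\sup\{\theta:\EE\,\ee^{\theta w}<\infty\}=\liminf_{t\to\infty}-\frac1t\log\mu[t,\infty)>0 .
\end{equation}

Write $x_u=q-p$ for the \emph{span} of $u$, and $u^\eps=[p-\eps\one,q+\eps\one]$. Let $\cM$ be the set of functions $e$ from boxes to $[0,\infty]$ that increase under inclusion and satisfy $e(u)=\lim_{\eps\downarrow0}e(u^\eps)$. We refer to its elements as metrics, and give it the topology of hypo-convergence. Then $\cM$ is compact and metrizable, and $T_n\in\cM$.

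By \cite[Propositions 2.1, 2.2 and Theorem 2.3]{Mar04}, $T([0,nx])/n$ converges almost surely and in $L^1$ to a limit $F(x)$. The function $F$ is finite, continuous, homogeneous and superadditive on $\R^d_+$. The typical value of $T_n$ is therefore $e_F(u):=F(x_u)$. Upward deviations of a single passage time are governed by
\begin{equation}\label{eq:J}
J(x,v):=\lim_{\eps\downarrow0}\limsup_{n\to\infty}-\frac1n\log\PP\big(T([0,nx])\ge n(v-\eps)\big),\qquad x\in\R^d_+\setminus\{0\}.
\end{equation}

Our main result says when the whole function $T_n$ satisfies a large deviation principle (LDP). Say that $\mu$ has a \emph{regular tail} if the lower limit in \eqref{eq:mom} is a limit, possibly infinite. This covers the exponential, geometric and gamma laws, all bounded laws, and all laws with every exponential moment finite. It fails if $\mu$ gives mass proportional to $\ee^{-2^k}$ to $2^k$, $k\ge1$.

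\begin{theorem}\label{thm:main}
Assume \eqref{eq:mom}. The sequence $T_n$ satisfies an LDP at speed $n$ on $\cM$ if and only if $d=2$ or $\mu$ has a regular tail. In that case, for every Borel set $A\subset\cM$,
\[
\exp\big(-n\inf_{A^\circ}I+o(n)\big)\le\PP(T_n\in A)\le\exp\big(-n\inf_{\bar A}I+o(n)\big),
\]
where
\begin{equation}\label{eq:I}
I(e):=\sup_{V}\ \inf\{C(\cN):\cN\text{ a network with }e_\cN\in V\},
\end{equation}
and the supremum is over neighborhoods $V$ of $e$. The rate function $I$ is good and vanishes only at $e_F$.
\end{theorem}

Networks $\cN$, their costs $C(\cN)$ and their metrics $e_\cN$ are finite objects, defined in Section \ref{sec:net}. The simplest are the \emph{plain} networks. These consist of finitely many disjoint boxes $u_i\subset\R^d$ with non-empty interiors, and values $v_i\ge F(x_{u_i})$. The cost is $\sum_iJ(x_{u_i},v_i)$. In the metric, a path collects $v_i$ at a uniform rate along the diagonal of $u_i$, and collects $F$ of its displacement elsewhere.

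\begin{theorem}\label{thm:plain}
Whenever the LDP holds, $I(e_\cN)=C(\cN)$ for every plain network. If $d=2$, the infimum in \eqref{eq:I} may be restricted to plain networks.
\end{theorem}

The closest earlier work is by Agarwal \cite{Aga25}, whose Theorem 1.1 states an LDP for $T_n$ when $d=2$ and $\mu$ is unbounded and satisfies \eqref{eq:mom}. It adapts the framework of planted networks that Das, Dauvergne and Vir\'ag \cite{DDV24} built for the directed landscape, and we take that idea from these two papers. The theorem in \cite{Aga25} asserts a good rate function on the space of metrics obeying a generalized reverse triangle inequality. Remark \ref{rmk:triangle} shows that this cannot hold as stated, because some metrics of finite rate violate the inequality. Our proof does not use the results of \cite{Aga25}.

For first passage percolation in a box of $\Z^d$, Verges \cite{Ver24b} proved a metric-level LDP at speed $n$ when all exponential moments are finite and the atom at zero is subcritical. He also proved one at speed $n^d$ for weights bounded away from zero and infinity \cite{Ver24a}. The limiting metrics there are continuous. Our rerouting of geodesics in Section \ref{sec:ub} is a lattice version of his highway method.

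The new difficulty is that a directed path cannot return to a layer $\{x_j=h\}$ that it has left. Rewards placed in nearby layers are thus sensitive to the microscopic order of those layers. A path that collects two such rewards may also be confined to a bounded number of lattice lines. Lowering the weights on these lines costs only $\ee^{-O(n)}$, so lower tail events, which we call \emph{tolls}, enter at speed $n$.

Tolls also explain the criterion. A reward of order $n$ near a macroscopic point can normally be spread over many sites, at cost $\theta_*$ per unit. For $d\ge3$, tolls can make it strictly cheaper to put the reward on a single site, and then the tail of $\mu$ at that exact scale matters. For $d=2$, tolls can always be removed.

The formula \eqref{eq:I} is variational, and we do not have an integral expression for $I$ at every metric. We do not treat signed weights.

\subsection*{Organization of Paper}
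Section \ref{sec:pre} collects topological facts and point-to-point estimates. Section \ref{sec:net} defines networks and reduces both theorems to four propositions. The upper and lower bounds are proved in Sections \ref{sec:ub} and \ref{sec:lb}. Section \ref{sec:plane} removes tolls in the plane. Section \ref{sec:irr} shows that a regular tail is necessary when $d\ge3$.

\section{Preliminaries}\label{sec:pre}

\subsection*{Hypo-convergence}
Upper semi-continuous extended real functions on a locally compact second countable Hausdorff space form a compact metrizable space under hypo-convergence \cite[Corollary 2.79]{Att84}. The set $\cM$ is closed in this space. By monotonicity, $e_n\to e$ in $\cM$ if and only if
\[
\limsup_ne_n(u)\le e(u)\le\liminf_ne_n(u^\eps)\qquad\text{for all $u$ and all $\eps>0$.}
\]
In that case $\limsup_n e_n(u_n)\le e(u)$ whenever $u_n\to u$. A finite $e\in\cM$ has a base of neighborhoods of the form
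\begin{equation}\label{eq:U}
U=\{f: f(u_k)\le e(u_k^\eps)+\eps\text{ and }f(u_k^\eps)\ge e(u_k)-\eps\text{ for }1\le k\le K\}.
\end{equation}
With $V$ ranging over neighborhoods of $e$, put
\[
\uI(e)=\sup_V\liminf_n-\tfrac1n\log\PP(T_n\in V),\qquad
\oI(e)=\sup_V\limsup_n-\tfrac1n\log\PP(T_n\in V).
\]
Both functions are lower semi-continuous. As $\cM$ is compact, the LDP holds if and only if $\uI=\oI$, and this function is then the good rate function \cite[Theorems 4.1.11 and 4.1.18]{DZ98}.

\subsection*{Notation}
We write $|x|$ for the $\ell^1$ norm, $\be_j$ for the basis vectors, $m$ for the mean of $\mu$, and $I_c$ for its Cram\'er rate function. Thus $F(\ell\be_j)=m\ell$. A \emph{line} is an axis-parallel lattice line, and a \emph{$j$-layer} is a set $\{x\in\Z^d:x_j=h\}$. A set of sites $S$ has cardinality $\#S$ and total weight $w(S)$. For a lattice box $B$, we let $T^\circ(B)$ be the passage time of $B$ with its lowest and highest sites removed. The letter $\Lambda$ denotes a cube $[-R,R]^d$ with $R$ an integer. By homogeneity and continuity of $F$, for each $\eta>0$ there is $C_\eta$ such that
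\begin{equation}\label{eq:Fmod}
F(y+z)\le F(y)+\eta|y|+C_\eta|z|\qquad\text{for all }y,z\in\R^d_+ .
\end{equation}

\subsection*{Point-to-point estimates}
Given $\Lambda$, $n$ and $\delta>0$, call a line \emph{$\delta$-bad} if it contains an interval $Q\subset n\Lambda$ with $T(Q)<m\#Q-\delta n/3$. Call a lattice box \emph{$\delta$-narrow} if, for some $j$, every line in direction $j$ that meets it is $\delta$-bad. The disjoint strings in the next proof go back to Kesten \cite{Kes86}; see also \cite[Lemma A.1]{MN26}.

\begin{lemma}\label{lem:tails}
Fix $\Lambda$ and $\delta>0$. The following hold for large $n$.
\begin{enumerate}[(a)]
\item For some $c>0$, with probability at least $1-\ee^{-cn}$, every lattice box $B\subset n\Lambda$ satisfies $T(B)\le F(x_B)+\delta n$.
\item For every $A$ there is $M$ such that, with probability at least $1-\ee^{-An}$, at most $M$ lines are $\delta$-bad, and every lattice box $B\subset n\Lambda$ that is not $\delta$-narrow satisfies $T^\circ(B)\ge F(x_B)-\delta n$.
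\end{enumerate}
\end{lemma}

\begin{proof}
(a) By monotonicity, continuity of $F$ and a union bound, it suffices to treat $B=[0,nx]$ for a fixed $x\in[0,2R]^d$. We have $T\le T'+T''$, where $T'$ and $T''$ use the weights $w\wedge b$ and $(w-b)_+$. The mean of $T'$ is at most $nF(x)+o(n)$. Each of the $O(n)$ independent levels $\{|z|=l\}$ affects $T'$ by at most $b$. The bounded differences inequality therefore makes $\PP(T'>nF(x)+\delta n/2)$ exponentially small.

Fix $\theta\in(0,\theta_*)$ and let $q=\EE[\ee^{\theta(w-b)};w>b]$. Summing over chains of sites with weight above $b$ gives
\[
\EE\,\ee^{\theta T''}\le\sum_k\binom{2Rn+k}{k}^dq^k\le(1-q^{1/d})^{-d(2Rn+1)} .
\]
Since $q\to0$ as $b\to\infty$, $\PP(T''>\delta n/2)$ is exponentially small for large $b$.

(b) Each line is bad with exponentially small probability, and parallel lines are independent. This gives $M$.

Choose $\delta_1$ so that replacing the coordinates below $\delta_1$ by zero changes $F$ by less than $\delta/3$ on $[0,2R]^d$. If $x_B$ has no coordinate of size at least $\delta_1n$, the bound is trivial. If it has exactly one, use a line in that direction that is not bad. Otherwise $B$ without its two corners contains a translate of $[0,ny]$. Here $y$ belongs to a fixed finite set of vectors with at least two positive coordinates, and $F(y)\ge F(x_B/n)-2\delta/3$. It remains to show that $\PP(T([0,ny])<n(F(y)-\delta/3))$ decays faster than any exponential.

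Say $y_1,y_2>0$. Let $z_j=\lfloor ky_j\rfloor+1$ if $y_j>0$, and $z_j=0$ otherwise. For $h\ge0$, consider the increasing string of boxes $[0,ky]+iz+hz_1\be_1$, $i\ge0$. Different strings are disjoint. For fixed $h$ and large $n$, the first $(1-O(1/k))n/k$ boxes of the string lie in $[0,ny]$. If $k$ is large, their passage times sum to at least $n(F(y)-\delta/3)$, except with probability $\ee^{-cn}$, where $c>0$ does not depend on $h$. Now use as many strings as needed.
\end{proof}

The following properties of $J$ are standard; compare \cite{GS13}.

\begin{lemma}\label{lem:J}
\begin{enumerate}[(i)]
\item $J$ is homogeneous of degree one and non-increasing in $x$. It is convex, non-decreasing and left-continuous in $v$.
\item Let $B$ be a lattice box with $(x_B)_j\le nx_j-1$ when $x_j>0$, and $(x_B)_j=0$ otherwise. Then $\PP(T(B)\ge nv)\le\ee^{-nJ(x,v)}$.
\item $J(x,v)=0$ if and only if $v\le F(x)$. Hence $J(x,v')>J(x,v)$ if $v'>v\ge F(x)$ and $J(x,v)<\infty$.
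\item $J(x,v)\le\theta_*v$ for $v>0$, and $J(\ell\be_j,v)=\ell I_c(v/\ell)$ for $v\ge m\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity follows by concatenating two disjoint boxes, and the rest of (i) is immediate from \eqref{eq:J}. For (ii), note that $k$ disjoint copies of $B$ fit in increasing order into $[0,knx]$. Part (iii) follows from Lemma \ref{lem:tails}(a) and convexity. For (iv), apply (ii) to a single site, and use Cram\'er's theorem.
\end{proof}

\subsection*{Configurations of bounded cost}
For a random variable $X$ with an independent copy $X'$, put
\[
\sS^+(X)=-\log\PP(X'\ge X\mid X),\qquad \sS^-(X)=-\log\PP(X'\le X\mid X).
\]
A \emph{test variable} is either $T(B)$ for a lattice box $B$, or $w(S)$ for a union $S$ of boundedly many directed paths with $o(n)$ sites each. Its \emph{support} is $B$ or $S$.

\begin{lemma}\label{lem:good}
Let $c<\infty$ and let $\mathsf N\subset\mathbb N$ be infinite. Suppose that $\liminf_{n\in\mathsf N}-\frac1n\log\PP(T_n\in V)\le c$ for every neighborhood $V$ of $e$. Then there is a sequence $n\to\infty$ in $\mathsf N$, and a deterministic weight configuration for each such $n$, with the following properties.
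\begin{enumerate}[(G1)]
\item $T_n\to e$, and $e$ is finite.
\item For every $\Lambda$ and rational $\delta>0$, the event in Lemma \ref{lem:tails}(b) holds for large $n$, with $M$ independent of $n$.
\item Fix $\Lambda$. Let $(X_i)$ and $(Y_i)$ be two families of test variables, of bounded size, each family having pairwise disjoint supports in $n\Lambda$. Then
\[
\textstyle\sum_i\sS^+(X_i)+\sum_i\sS^-(Y_i)\le cn+o(n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The event $\{\sS^+(X_i)\ge l\}$ is increasing, the event $\{\sS^-(Y_i)\ge l\}$ is decreasing, and each has probability at most $\ee^{-l}$. Use independence within each family and the Harris inequality between the families, and sum over integer vectors of thresholds. This shows that, for fixed families, the sum in (G3) exceeds $c'n$ with probability at most $\ee^{-c'n+o(n)}$.

There are $\ee^{O(\eps n)}$ choices of supports when the paths have at most $\eps n$ sites. So for each $k$ there is $\eps_k>0$ for which the following condition fails with probability $o(\ee^{-(c+1/k)n})$: the sum is at most $(c+2/k)n$ for all families of size at most $k$ in $[-kn,kn]^d$, when each set $S$ consists of at most $k$ paths with at most $\eps_kn$ sites.

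Impose the first $k$ of these conditions, the first $k$ of the countably many conditions in (G2) with $A=c+2$, and $T_n\in V_k$, where $V_k$ shrinks to $e$. By hypothesis they are compatible for infinitely many $n\in\mathsf N$. Choose one such $n$ and one such configuration for each $k$. Finally, $e$ is finite by (G3) and Lemma \ref{lem:J}(ii), since $J(x,v)\to\infty$ as $v\to\infty$.
\end{proof}

\section{Networks and the Rate Function}\label{sec:net}

Give $\bL=\R\times\Z$ the lexicographic order. We think of $\xi=(a,k)\in\bL$ as the layer $[\xi]_n=\lfloor na\rfloor+k$. We call $\bar\xi=a$ its \emph{real part} and $k$ its \emph{offset}, and use the same notation coordinatewise in $\bL^d$. A box $B=[\alpha,\beta]\subset\bL^d$ has real part $\bar B=[\bar\alpha,\bar\beta]$, span $x_B=\bar\beta-\bar\alpha$, and lattice version $B^n=[[\alpha]_n,[\beta]_n]$.

\begin{definition}
A box $[\alpha,\beta]\subset\bL^d$ is a \emph{block} if each direction $j$ is either \emph{flat}, meaning $\alpha_j=\beta_j$, or \emph{thick}, meaning $\bar\alpha_j<\bar\beta_j$. Its \emph{dimension} is the number of thick directions.

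A \emph{network} $\cN$ is a finite family of disjoint blocks, each with a value $v\ge0$. A block with span $x$ is subject to the following constraint and has the following cost.
\begin{itemize}
\item In dimension $0$, we require $v>0$, and the cost is $\theta_*v$. Such a block is a \emph{point}.
\item In dimension $1$, the cost is $|x|I_c(v/|x|)$. Such a block is a \emph{toll} if $v<m|x|$.
\item In higher dimensions, we require $v\ge F(x)$, and the cost is $J(x,v)$.
\end{itemize}
The cost $C(\cN)$ is the sum of the costs of the blocks.
\end{definition}

\begin{definition}
A \emph{free step} is a box $S\subset\bL^d$ that meets no block of dimension $0$ or $1$. Its value is $F(x_S)$.

A \emph{planted step} on a block $B=[\alpha,\beta]$ of value $v$ is a box $S\subset B$ with $\bar S=[\bar\alpha+sx_B,\bar\alpha+tx_B]$ for some $0\le s\le t\le1$. Its value is $(t-s)v$. For a point we take $s=0$ and $t=1$.

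A \emph{route} is a finite sequence of disjoint steps in which the upper corner of each step is below the lower corner of the next. Its value is the sum of their values. We let $e_\cN(u)$ be the limit, as $\eps\downarrow0$, of the supremum of the values of routes with real parts in $u^\eps$.
\end{definition}

Clearly $e_\cN\in\cM$ is finite. A network is \emph{plain} if its blocks have dimension $d$ and disjoint real parts. Offsets then play no role. We shall often use that free steps and steps on tolls have value at most $F$ of their span. By superadditivity, a route made of such steps inside a box $S$ has value at most $F(x_S)$.

Both theorems follow from four propositions, with $I$ defined by \eqref{eq:I}.

\begin{proposition}\label{prop:ub}
We always have $I\le\uI$.
\end{proposition}

\begin{proposition}\label{prop:lb}
Let $C(\cN)<\infty$. Let $n\to\infty$ along a sequence such that $\mu[nv,\infty)=\ee^{-n\theta_*v+o(n)}$ for the value $v$ of each point of $\cN$. Then $\PP(T_n\in V)\ge\ee^{-nC(\cN)-o(n)}$ for every neighborhood $V$ of $e_\cN$.
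\end{proposition}

\begin{proposition}\label{prop:plane}
If $d=2$ and $C(\cN)<\infty$, then $e_\cN$ is a limit of metrics of plain networks with cost at most $C(\cN)$.
\end{proposition}

\begin{proposition}\label{prop:irr}
If $d\ge3$ and the tail of $\mu$ is not regular, then $\uI(e)<\oI(e)$ for some $e\in\cM$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:plain}]
If the tail is regular, Proposition \ref{prop:lb} gives $\oI(e_\cN)\le C(\cN)$ for all networks. If $d=2$, it gives this for plain networks, and Proposition \ref{prop:plane} shows that these suffice in \eqref{eq:I}. In both cases $\oI\le I$, by lower semi-continuity of $\oI$. With Proposition \ref{prop:ub} we get $\uI=\oI=I$. In the remaining case the LDP fails by Proposition \ref{prop:irr}.

The empty network gives $I(e_F)=0$. By Lemma \ref{lem:tails}, $T_n$ lies outside any given neighborhood of $e_F$ with exponentially small probability. So $I$ has no other zero.

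If $\cN$ is plain, with boxes $u_i$ and values $v_i$, then $e_\cN(u_i)\ge v_i$. For small $\eps$ the events $\{T_n(u_i^\eps)\ge v_i-\eps\}$ are independent. Lemma \ref{lem:J}(i) and (ii) then give $\uI(e_\cN)\ge C(\cN)$ as $\eps\to0$. The inequality $I(e_\cN)\le C(\cN)$ holds by definition.
\end{proof}

\begin{remark}\label{rmk:triangle}
The state space in \cite{Aga25} is the set $\mathcal E$ of planar metrics that satisfy
\[
e([p,q])\ge e([p,r])+\sup\{e([r',q]):r\le r'\le q,\ r'\ne r\}\qquad\text{for }p\le r\le q .
\]
Let $\mu$ be non-degenerate, and take $v>m$ with $I_c(v)<\infty$. Plant the value $v$ on the horizontal segment $[0,1]$ in the row $(0,1)\in\bL$, and on the segment $[1,2]$ in the row $(0,0)$ just below it. No route profits from both segments. For $p=(0,0)$, $r=(1,0)$ and $q=(2,0)$ in $\R^2$, the left side above is $v+m$ and the right side is $2v$. So $e_\cN\notin\mathcal E$, although $\oI(e_\cN)\le2I_c(v)$ by Proposition \ref{prop:lb}. An LDP on $\mathcal E$ with a good rate function would force $\oI=\infty$ outside $\mathcal E$, by the contraction principle. Hence no such LDP holds.
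\end{remark}

\section{Proof of Upper Bound}\label{sec:ub}

We prove Proposition \ref{prop:ub}. Let $c=\uI(e)<\infty$, and take the configurations of Lemma \ref{lem:good}. Fix a neighborhood $U$ as in \eqref{eq:U} with $\eps\le1$, and a cube $\Lambda$ containing every $u_k^1$. For large $n$ we shall build a network $\cN$ with $e_\cN\in U$ and $C(\cN)\le c+o(1)$. This gives $I(e)\le c$.

The small parameters $\kappa,\varrho,\delta,\delta',\zeta$ are chosen in this order and do not depend on $n$. We pass to subsequences freely, and $o(1)$ refers to $n\to\infty$.

\subsection*{Step 1: Clocks and stretched coordinates}
Let $\pi_k$ be a directed path of maximal weight in $nu_k^{\eps/4}$, so that $w(\pi_k)\ge n(e(u_k)-o(1))$. Traverse it, staying for time $(1+w_x)/n$ at each site $x$. Let $\pi_k(t)$ be the position at time $t$. Let $nW_k(t)$ be the weight collected by then, accumulated linearly during each stay. Let $\rho_j(h)$ be the total time that the $K$ paths spend in the $j$-layer $h$. The total time is bounded, by (G1).

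The times at which $\pi_k$ enters and leaves the $j$-layer it occupies at time $t$ are monotone functions of $t$. By Helly's theorem we may assume that they converge pointwise. Call $t$ \emph{$j$-thick} for $\pi_k$ if the duration of this visit tends to zero. Call $t$ \emph{$j$-flat} if, for large $n$, the path stays in one $j$-layer during a fixed neighborhood of $t$. The non-degenerate limiting visits are intervals with disjoint interiors. So all but countably many times are $j$-thick or $j$-flat.

Choose $\lambda_n\to0$ so slowly that, for all $k$ and $j$, the $j$-thick times whose visit lasts longer than $\lambda_n$ have measure $o(1)$. Define
\begin{gather*}
\Psi_j(h)=\sum_{h'<h}\rho_j(h')+\tfrac12\rho_j(h),\qquad
\psi_j(h)=\frac hn+\sum_{h'<h}\min(\rho_j(h'),\lambda_n),\\
\chi_j(h)=\frac hn+\kappa\psi_j(h).
\end{gather*}
We may assume that $W_k$, $\Psi\circ\pi_k$, $\psi\circ\pi_k$ and $\chi\circ\pi_k$ converge pointwise. The limit of $\psi_j\circ\pi_k$ increases over any interval by at least the measure of the $j$-thick times in it. So its derivative is at least $1$ at almost every $j$-thick time.

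Let $H$ bound the total time, the diameter of $\Lambda$, and $|\psi|$ on $n\Lambda$. Using \eqref{eq:Fmod}, choose $\kappa$ so that $\kappa H\le\eps/2$ and, for vectors $y_i,z_i\in\R^d_+$,
\begin{equation}\label{eq:kappa}
\sum_i\big(F(y_i+\kappa z_i)-F(y_i)\big)\le\frac\eps{10}\quad\text{if }\sum_i|y_i|\le H,\ \sum_i|z_i|\le2KH .
\end{equation}

\subsection*{Step 2: Separating the geodesics}
Put $D(x,y)=\max_j|\Psi_j(x_j)-\Psi_j(y_j)|$. We select at most $2^K$ subpaths of the $\pi_k$, called \emph{roads}. Roads on the same path will be disjoint, and roads on different paths will be at $D$-distance at least $\varrho$. Moreover, each box $nu_k^{\eps/4}$ will contain a chain $\pi_k'$, made of at most $2^K$ subpaths of roads, with
\begin{equation}\label{eq:reroute}
w(\pi_k')\ge w(\pi_k)-2^{K+3}d\varrho n .
\end{equation}

Treat the paths in turn. Follow $\pi_k$ to the first site $x$ at distance less than $\varrho$ from a road $\sigma$ of an earlier path. Let $y$ be the last site of $\pi_k$ at distance less than $\varrho$ from $\sigma$. Replace $\pi_k\cap[x,y]$ by $\sigma\cap[x,y]$, and continue in the same way after $y$. Each earlier road is used at most once. The result is $\pi'_k$, and the surviving subpaths of $\pi_k$ become new roads.

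To check \eqref{eq:reroute}, take $x',y'\in\sigma$ with $D(x,x')<\varrho$ and $D(y,y')<\varrho$. If $x_j\ne x_j'$, the paths spend time less than $2\varrho$ in the $j$-layers between $x_j$ and $x'_j$, ends included. The same holds for $y$ and $y'$. Hence each path has weight at most $4d\varrho n$ in the symmetric difference of $[x,y]$ and $[x',y']$, the latter box possibly being empty. As $\sigma$ has maximal weight between any two of its sites,
\[
w(\pi_k\cap[x,y])\le w(\sigma\cap[x',y'])+4d\varrho n\le w(\sigma\cap[x,y])+8d\varrho n .
\]
We may assume that the time intervals of the roads converge.

\subsection*{Step 3: Nearly straight pieces}
Consider a time $t$ inside the limiting interval of a road on $\pi_k$. For almost every such $t$, all the limit functions of Step 1 are differentiable at $t$. Moreover, for each $j$, either $t$ is $j$-flat, or $t$ is a density point of the $j$-thick times at which the limit of $\psi_j\circ\pi_k$ has derivative at least $1$. We call the direction $j$ flat or thick accordingly.

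Take a short interval $[a,b]$ around $t$. If there is a thick direction, require $a$ and $b$ to be thick times for one such direction. The subpath from $\pi_k(a)$ to $\pi_k(b)$ is a \emph{piece}, and its dimension is its number of thick directions. Write $h=b-a$ and $\gamma(s)=\pi_k(a+sh)$ for $s\in[0,1]$. Let $Q=[\gamma(0),\gamma(1)]$ and $v=T(Q)/n$, so that $nv$ is the weight of the piece. If the interval is short enough, then the following hold for large $n$.
\begin{enumerate}[(P1)]
\item The piece lies in the road and has $D$-diameter less than $\varrho/3$, and $h<\varrho$. In each flat direction it stays in one layer.
\item In each thick direction $j$, the function $\psi_j$ increases along the piece by at least $h/2$. If $\Delta_j$ is the increase of $\chi_j$, then for all $s\in[0,1]$,
\[
|\chi_j(\gamma(s))-\chi_j(\gamma(0))-s\Delta_j|\le\delta\Delta_j/2 .
\]
\item If the dimension is positive, then $v\le h+o(1)$, and for $s\le s'$ the subpath from $\gamma(s)$ to $\gamma(s')$ has weight at least $n((s'-s)v-\delta h)$.
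\end{enumerate}
These follow from differentiability at $t$. By monotonicity, the bounds that are uniform in $s$ need only be checked at finitely many $s$. In (P3) we also use that the stays at the two end sites last $o(1)$.

By Vitali's covering theorem, finitely many disjoint intervals of this kind cover the time spent on roads, apart from a set of measure less than $\varrho$. A piece of dimension zero is a single site, and we merge repetitions of the same site. Index the resulting pieces by $i\le r$, with data $h_i,\gamma_i,Q_i,v_i$.

The boxes $Q_i$ are disjoint. For pieces on different paths, this follows from (P1) and the separation of the roads. Pieces on the same path have no common site, because the end sites of pieces of positive dimension have stays of length $o(1)$. Disjoint subpaths of a directed path span disjoint boxes.

\subsection*{Step 4: The network}
Choose a rational $\delta'<\eps/(10(r+1))$. From now on, bad and narrow refer to $\delta'$. By (G2) there are at most $M$ bad lines. Mark every layer that contains a bad line.

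Define a strictly increasing map $\iota_j:\Z\to\bL$ as follows. If $h$ is unmarked, let $\iota_j(h)=(\chi_j(h),0)$. On a maximal run $h_0,\dots,h_1$ of consecutive marked $j$-layers, let $\iota_j(h)=(\chi_j(h_0),h-h_0)$. The increments of $\chi_j$ are $o(1)$, so the real part of $\iota_j$ is $\chi_j+o(1)$ uniformly. Consecutive marked layers are sent to consecutive elements of $\bL$. For a lattice box $Q=[a,b]$, write $\langle Q\rangle=[\iota a,\iota b]$.

Each $B_i=\langle Q_i\rangle$ is a block of the same dimension as the piece. Its span is $x_i=y_i+\kappa z_i+o(1)$, where $ny_i$ is the span of $Q_i$ and $z_i$ is the increase of $\psi$ along the piece. Suppose that the dimension is positive, and that $\xi\in B_i$ has its real part at parameter $s$ on the diagonal. By (P2),
\begin{equation}\label{eq:shadow}
\iota\gamma_i(s-\delta)\le\xi\le\iota\gamma_i(s+\delta),
\end{equation}
where each inequality holds when its parameter is in $[0,1]$.

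Let $Q$ be an interval of a line whose $\chi$-length is bounded away from zero, and let $x$ be the span of $\langle Q\rangle$. Then $n|x|\ge\#Q$ for large $n$. Put
\[
v(Q)=T(Q)/n+m(|x|-\#Q/n).
\]
By convexity of $I_c$ and Chernoff's bound,
\begin{equation}\label{eq:linecost}
n|x|\,I_c(v(Q)/|x|)\le\#Q\cdot I_c(T(Q)/\#Q)\le\sS^\pm(T(Q)),
\end{equation}
where the sign is that of $T(Q)-m\#Q$.

Give $B_i$ the value $v_i'=v_i$ in dimension $0$, the value $v'_i=v(Q_i)$ in dimension $1$, and the value $v_i'=\max(v_i,F(x_i))$ otherwise. In the last case $Q_i$ crosses an unbounded number of layers in two directions, by (P2). So (G2), applied for every threshold, gives $v_i\ge F(y_i)-o(1)$. Thus $v_i'\ge v_i$ for all $i$, and \eqref{eq:kappa} gives
\begin{equation}\label{eq:values}
\textstyle\sum_i(v_i'-v_i)\le\eps/10+o(1).
\end{equation}

The network $\cN$ consists of the following disjoint blocks.
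\begin{enumerate}[(a)]
\item The blocks $B_i$ of dimension at most one.
\item Parts of the other $B_i$. Cut each one along its diagonal into $\lceil1/\zeta\rceil$ equal blocks, sharing $v_i'$ equally, with offsets that make their ranges disjoint in each thick direction. Discard the parts that meet $\langle\mathcal L\cap n\Lambda\rangle$ for some bad line $\mathcal L$. Each line meets at most one part of $B_i$, since it has a fixed coordinate in some thick direction.
\item Tolls on the bad lines. From each bad line in $n\Lambda$, delete the sites on other bad lines and the sites of pieces of dimension at most one. A bounded number of intervals remain. Ignore those of $\chi$-length less than $\zeta$, and cut the others into \emph{bits} of $\chi$-length between $\zeta/2$ and $2\zeta$. For each bit $Q$ with $T(Q)<m\#Q$, include $\langle Q\rangle$ with value $v(Q)$.
\end{enumerate}

\subsection*{Step 5: The cost}
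Apply (G3), taking as the $Y$'s the passage times of the intervals that produce tolls, and as the $X$'s the passage times of the other boxes $Q_i$. One-dimensional blocks are handled by \eqref{eq:linecost}. In higher dimensions, $J(x_i,v_i')=J(x_i,v_i)\le\sS^+(T(Q_i))/n$ by Lemma \ref{lem:J}(ii) and (P2). Cutting and discarding do not increase this cost.

A piece of dimension zero has $v_i$ bounded away from zero. By \eqref{eq:mom} and (G3), such pieces occur only if $\theta_*<\infty$, and then $\theta_*v_i\le\sS^+(T(Q_i))/n+o(1)$. Hence $C(\cN)\le c+o(1)$.

\subsection*{Step 6: The metric is large enough}
The blocks that come from the pieces contained in $\pi_k'$ form a route with real part in $u_k^\eps$. Its value falls short of $w(\pi'_k)/n$ for three reasons: uncovered time, pieces that straddle an end of one of the subpaths of $\pi_k'$, and discarded parts. These losses are at most $\varrho$, $2^{K+1}\varrho$ and $M\zeta(H+1)$, up to $o(1)$. By \eqref{eq:reroute}, $e_\cN(u_k^\eps)\ge e(u_k)-\eps$ if $\varrho$ and $\zeta$ are small enough.

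\subsection*{Step 7: The metric is small enough}
Take a route with real part in $u_k^{\eps/8}$. It lies in $\langle G_0\rangle$, where $G_0=nu_k^\eps\cap\Z^d$. We turn it into a chain in $G_0$.

Suppose that the route has planted steps that come from piece $i$. If the piece is a single site, replace the step by that site. Otherwise let $s$ and $t$ be the first and last parameters used on the diagonal of $B_i$. The stretch of the route from the first such step to the last lies in $B_i$, and has value at most $(t-s)v_i'$. In dimension one this holds because the stretch has no other steps. In higher dimensions it holds because $v_i'\ge F(x_i)$.

If $t-s\le2\delta$, delete the planted steps from piece $i$. If $t-s>2\delta$, replace the whole stretch by the subpath from $\gamma_i(s+\delta)$ to $\gamma_i(t-\delta)$. By (P3) and \eqref{eq:values}, the total loss is at most $\eps/10+3\delta H+o(1)$.

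By \eqref{eq:shadow}, the inserted subpaths lie in $G_0$ in increasing order. Together with the corners of $G_0$, they delimit at most $r+1$ \emph{gaps} $G=[a,b]$. Again by \eqref{eq:shadow}, every remaining step lies in the corresponding box $\langle G\rangle$. These steps are free or lie on the tolls in (c). Put $y=(b-a)/n$ and $z=\psi(b)-\psi(a)$. We claim that their value in $\langle G\rangle$ is at most
\begin{equation}\label{eq:gap}
T^\circ(G)/n+\big(F(y+\kappa z)-F(y)\big)+\delta'+O(\zeta)+o(1),
\end{equation}
where the implied constant does not depend on $\zeta$ or $n$.

If $G$ is not narrow, this follows from (G2), because the value is at most $F(y+\kappa z)+o(1)$.

Suppose that $G$ is narrow in direction $j$. All its layers in the other directions are marked, so $\langle G\rangle$ is covered by the images of at most $M$ bad lines. A free step keeps its value if we move it onto the line through its lower corner. The steps then form at most $M$ consecutive stretches, each on one line.

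Over a bit $Q$ interior to a stretch, the route collects at most $v(Q)$. Indeed, if $Q$ is a toll then free steps avoid it, and if it is not then $v(Q)\ge m|x_{\langle Q\rangle}|$. The route collects nothing along pieces of dimension one, since free steps avoid them too. The rest of the stretches has real length $O(\zeta)+o(1)$, and so contributes $O(\zeta)+o(1)$. The interior bits form a chain in $G$ that avoids its two corners. Their values $v(Q)$ therefore sum to at most $T^\circ(G)/n+m\kappa z_j+o(1)$. This proves \eqref{eq:gap}.

Sum \eqref{eq:gap} over the gaps and use \eqref{eq:kappa}. The inserted subpaths and the optimal chains in the gaps form one chain in $G_0$. Therefore
\[
e_\cN(u_k)\le T_n(u_k^\eps)+3\eps/10+3\delta H+O(\zeta)+o(1)\le e(u_k^\eps)+\eps
\]
if $\delta$ and $\zeta$ are small and $n$ is large. Hence $e_\cN\in U$. \qed

\section{Proof of Lower Bound}\label{sec:lb}

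We prove Proposition \ref{prop:lb}. Let the blocks $B_i$ have spans $x_i$ and values $v_i$. For large $n$ the lattice boxes $B_i^n$ are disjoint. Fix a cube $\Lambda$ containing all blocks and all boxes under consideration. Fix also $\eta>0$ and a large integer $L$.

For a block of positive dimension, split the range of $B_i^n$ in each thick direction into $L$ consecutive, nearly equal intervals. Let $B_{i,l}$ be the sub-box of $B^n_i$ given by the $l$-th interval in every thick direction. Let $A$ be the event that
\begin{align*}
T(B_i^n)&\ge nv_i&&\text{if $B_i$ is a point},\\
T(B_{i,l})&\le n(v_i+\eta)/L\ \text{ for all }l&&\text{if $B_i$ is a toll},\\
T(B_{i,l})&\ge n(v_i-\eta)/L\ \text{ for all }l&&\text{otherwise}.
\end{align*}
These conditions involve disjoint sets of sites. By \eqref{eq:J}, Cram\'er's theorem and the hypothesis on points, each has at least its expected exponential order. So $\PP(A)\ge\ee^{-nC(\cN)-o(n)}$. Given $A$, each of the following has probability tending to one.
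\begin{enumerate}[(i)]
\item $T(B_i^n)\le n(v_i+\eta)$ for every block that is not a toll, and $T(B_{i,l})\ge n(v_i-\eta)/L$ for every toll and every $l$.
\item Every chain in a lattice box $B\subset n\Lambda$ that avoids the conditioned sites has weight at most $F(x_B)+\eta n$.
\item For a fixed free step $S$, we have $T(S^n)\ge n(F(x_S)-\eta)$.
\end{enumerate}
For (i), the opposite event on a given block is exponentially less likely than the condition imposed there. This follows from Lemma \ref{lem:J}(ii)--(iv), from $\theta_*>0$ for points, and from the strict monotonicity of $I_c$ below $m$ for tolls. Statement (ii) is Lemma \ref{lem:tails}(a). For (iii), note that $S^n$ avoids the tolls and that all other conditions are increasing, so the Harris inequality applies.

Fix a route with real part in $u^{\eps/2}$. For large $n$, the lattice versions of its steps are disjoint, increasing and contained in $nu^\eps$. A planted step with parameters $s\le t$ on a block of positive dimension contains at least $(t-s)L-3$ of the boxes $B_{i,l}$. So $A$, (i) and (iii) show that $T_n(u^\eps)$ is at least the value of the route minus $O(\eta+1/L)$. In particular, $T_n(u^\eps)\ge e_\cN(u)-\eps$ for small $\eta$ and large $L$.

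For the opposite bound, let $k_0\ge1$ bound the offsets of the corners of the blocks. If $a$ is the real part of a $j$-th coordinate of such a corner, put $\iota_j(\lfloor na\rfloor+k)=(a,k)$ for $|k|\le k_0$. Put $\iota_j(h)=(h/n,0)$ for all other $h$. Then $\iota_j$ is strictly increasing, has real part $h/n+O(1/n)$, and satisfies $\iota^{-1}(B_i)=B_i^n$.

Take a directed path in $nu$. It meets each $B_i^n$ in a subpath. Cut the rest of the path wherever it enters or leaves the range of some block in some coordinate. This gives a bounded number of subpaths, each spanning a box disjoint from all blocks. Under $\iota$ these boxes become free steps, and (ii) bounds their weights. A visit to a point is a planted step, controlled by (i).

Consider the subpath in a block of positive dimension. Let $B_{i,l}$ and $B_{i,l'}$ be the first and last sub-boxes it visits. The portions before and after these visits, or the whole subpath if there is no visit, are empty in dimension one. In higher dimensions they give free steps and are controlled by (ii). The middle portion has weight at most
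\[
n\big((l'-l+1)v_i/L+2\eta\big).
\]
For a toll this follows from $A$. Otherwise, concatenate the middle portion with optimal chains in the sub-boxes before $B_{i,l}$ and after $B_{i,l'}$, and use $A$ and (i). Replace the middle portion by the planted step with parameters $(l+1)/L$ and $(l'-2)/L$, or drop it if these are out of order.

We obtain a route, which shows that $T_n(u)\le e_\cN(u^\eps)+O(\eta+1/L)+o(1)$. Hence, for small $\eta$ and large $L$, the conditional probability that $T_n$ lies in a given neighborhood \eqref{eq:U} of $e_\cN$ tends to one. \qed

\section{The Planar Case}\label{sec:plane}

We first treat last passage across rows. Let $g_0,\dots,g_{k_*}$ be functions on a compact time interval, with $g_0$ and $g_{k_*}$ constant. Put
\[
E(s,t)=\sup\Big\{\sum_k\big(g_k(t_k)-g_k(t_{k-1})\big):s=t_{-1}\le t_0\le\dots\le t_{k_*}=t\Big\}.
\]
The exchange in the next proof is the Pitman transform. Its isometry property is well known \cite{BBO05,DOV22,DNV22}, and we include the short verification.

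\begin{lemma}\label{lem:pitman}
Suppose that each $g_k$ is right-continuous, and is non-decreasing and piecewise linear apart from finitely many downward jumps. Suppose that all jumps occur at distinct times. Then there is a finite family of continuous, non-decreasing, piecewise linear rows with the same function $E$. At almost every time, their non-zero slopes are a rearrangement of the non-zero slopes of the $g_k$.
\end{lemma}

\begin{proof}
It suffices to remove the last jump. Say it has size $\tau$ and occurs in row $i$ at time $0$. Normalize all rows to vanish at time $0$, just after the jump, and write $f=g_i$. For positive times, replace $f$ by two rows. The upper one is $(f-\tau)_+$, and it continues the past of row $i$ without a jump. The lower one is $c=\min(f,\tau)$, and it may not be occupied before time $0$.

A path that enters this pair from below at time $s\ge0$ and leaves at time $t$ can collect exactly $f(t)-f(s)$, as before. A path that arrives from the past of row $i$ collects $(f(t)-\tau)_+$. It could previously do as well, either by paying $\tau$ or by moving up just before time $0$, since row $i+1$ is non-decreasing after that time. So $E$ is unchanged.

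Now move $c$ to the bottom. Let $g$ be the row just below $c$, and put
\[
X=g-c,\qquad Y(t)=\max_{[0,t]}X,\qquad \tilde g=c+Y,\qquad \tilde c=g-Y .
\]
Place $\tilde c$ below $\tilde g$. Let $\tilde g$ continue the past of $g$, and let $\tilde c$ have no past. A path that arrives from the past of $g$ and leaves the pair at time $t$ can collect $\tilde g(t)$ in both systems. For a path that enters from below at time $s\ge0$, the two optimal values agree because
\[
\max_{[s,t]}X=Y(s)+Y(t)+\max_{[s,t]}(X-2Y).
\]
This identity is clear if $Y(s)=Y(t)$. Otherwise the left side is $Y(t)$ and the last maximum is $-Y(s)$. At almost every time the slopes of $g$ and $c$ are either kept or exchanged, so the new rows are non-decreasing.

Repeat the exchange with each lower row. The last exchange, with the constant row $g_0$, produces a constant bottom row. Giving this row a constant past changes nothing, since the row above it has one too.
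\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
We show how to replace the blocks of zero height at a given real height $b$ by blocks of positive height. Let $\Sigma$ be the strip of real heights in $[b-\zeta,b+\zeta]$, with $\zeta$ so small that it contains no other blocks of zero height. Here $o(1)$ refers to $\zeta\to0$, uniformly on a large compact horizontal range.

Traverse this horizontal range at unit speed. Pause for a unit of time at each point block of real height $b$, taking these in order of column and, within a column, in order of row. For each offset $k$, define a continuous function $g_k$ as follows. It has slope $v/|x|-m$ while we pass a horizontal block in the row $(b,k)$ with span $x$ and value $v$. It increases linearly by $v$ during the pause at a point of value $v$ in that row. Otherwise it is constant. Keep a finite range of offsets, with constant rows at the bottom and top.

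Two columns $\xi\le\xi'$ in $\bL$ determine a time interval $[s,t]$, which includes the pauses of the columns in $[\xi,\xi']$. The best value of a route in $\Sigma$ between these columns is
\begin{equation}\label{eq:strip}
m(\bar\xi'-\bar\xi)+E(s,t)+o(1).
\end{equation}
Indeed, blocks of positive height contribute $O(\zeta)$ in $\Sigma$, and a horizontal route can skip the column of a vertical block at no loss. By \eqref{eq:Fmod}, the free steps are worth $m$ times their width, up to a total error $o(1)$. What remains is a path through the rows $g_k$, which may as well collect each point fully or not at all.

Replace the decreasing parts of the $g_k$ by small jumps at distinct times outside the pauses. This changes $E$ by as little as we like. Apply Lemma \ref{lem:pitman} to get non-decreasing rows $\tilde g_k$. Over the pauses of a single column, $E$ equals the total value of the points in that column, and only one row increases at a time. Hence the new rows that increase during these pauses do so in increasing order.

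Delete from $\cN$ everything in $\Sigma$, cutting blocks of positive height along their diagonals. Let time range over $[0,t_*]$. Split it into finitely many intervals on which every $\tilde g_k$ is linear, each contained in a pause or disjoint from the interiors of the pauses. For each such interval and each row $k$ that increases on it, add a block:
\begin{itemize}
\item its horizontal range is the one traversed during the interval, which is a single column in the case of a pause;
\item its real heights are $b+\kappa(k+t/(2t_*))$, as $t$ runs over the interval;
\item its value is $m$ times its width plus the increment of $\tilde g_k$.
\end{itemize}
Shorten each new block very slightly at both ends, reducing its value in proportion. For small $\kappa$ the new blocks are disjoint, lie in $\Sigma$, and have values above $F$ of their spans. This defines a network $\cN'$. The positive slopes were only rearranged, so $C(\cN')\le C(\cN)$ by Lemma \ref{lem:J}(i) and (iv).

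Two points on the new diagonals are ordered exactly when their times and their rows are ordered in the same way. Within a single column this uses the increasing order noted above. So \eqref{eq:strip} also holds for $\cN'$. Any route can be cut at the two boundaries of $\Sigma$, and the networks agree outside $\Sigma$. Therefore $e_\cN(u)\le e_{\cN'}(u^{2\zeta})+o(1)$, and likewise with the networks exchanged. Thus $e_{\cN'}\to e_\cN$.

Applying this at finitely many heights removes all points and all horizontal blocks. Then exchange the coordinates and repeat. As there are no longer any points, all blocks become two-dimensional. A final slight shortening makes their real parts disjoint.
\end{proof}

\section{Irregular Tails in Higher Dimensions}\label{sec:irr}

We prove Proposition \ref{prop:irr}. As the tail is not regular, $\theta_*<\infty$ and $\mu$ is unbounded. Moreover, there are $\beta\in(0,1/2)$ and an infinite set $\mathsf N\subset\mathbb N$ such that
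\begin{equation}\label{eq:badscale}
\mu[(1-\beta)n,\infty)\le\ee^{-(\theta_*+\beta)n}\qquad\text{for }n\in\mathsf N .
\end{equation}
Put $\phi(s)=\ell I_c(m-s/\ell)$ for $s\in[0,1]$. For large $\ell$ this function is finite, smooth and convex, and it is positive for $s>0$. Since $I_c'(m)=0$, we can fix $\ell$ so that $2^{d+3}\phi'(1)<\theta_*$.

\subsection*{The metric}
The network $\cN$ has $d+3$ points of value $1$. We use the same letter for a point and its real position.
\begin{itemize}
\item The point $a$ is at the origin, with all offsets $0$.
\item For $1\le j\le d$, the point $z^j$ is at $\be_j-\one$, with offset $1$ in direction $j$ and $0$ in the others.
\item For $i=1,2$, the point $b^i$ is at $\ell\be_i$, with offset $0$ in direction $i$ and $1$ in the others.
\end{itemize}
For $i=1,2$, it also has $2^{d-1}$ tolls of value $m\ell-1$ in direction $i$. Their $i$-th coordinate runs from $(0,2)$ to $(\ell,-1)$, and each other coordinate is $(0,0)$ or $(0,1)$. The cost is
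\[
c=(d+3)\theta_*+2^d\phi(1).
\]
Let $e=e_\cN$. Then $e(u)$ is at most $F(x_u)$ plus the number of points in $u$, and $e(\{p\})=1$ at each point $p$. For $j\ne i$ we have
\begin{gather}
e([z^j,a])\le1+F(a-z^j),\qquad e([a,b^i])\le1+m\ell,\label{eq:small}\\
e([z^j,b^i])\ge2+F(b^i-z^j).\label{eq:large}
\end{gather}
The first bound holds because the offsets prevent a route from using both $z^j$ and $a$. The second holds because a route using both $a$ and $b^i$ is confined to the tolls between them. For the third, join $z^j$ to $b^i$ by a free step in the $j$-layer $(0,1)$. As $d\ge3$, this step can stay negative in a third coordinate, and so avoid the tolls.

By \eqref{eq:mom}, $\mu[n,\infty)=\ee^{-\theta_*n+o(n)}$ along some sequence of integers. Proposition \ref{prop:lb} gives $\uI(e)\le c$. Suppose, for a contradiction, that $\oI(e)\le c$. Then Lemma \ref{lem:good} provides configurations with cost bound $c$ along a subsequence of $\mathsf N$. We show that they have a site of weight close to $n$ near the origin.

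\subsection*{Geodesics near the points}
Let $D_p=n\{p\}^{\eps_n}$ for each of the $d+3$ points $p$. Let $\eps_n\to0$ so slowly that two things hold. First, $T_n(u^{\eps_n})\to e(u)$ for the boxes in \eqref{eq:small} and \eqref{eq:large} and for $u=\{p\}$. Second, $T(B)\le F(x_B)+o(n)$ uniformly over lattice boxes in a fixed large cube $n\Lambda$ that avoid every $D_p$.

Let $\pi_p$ be a path of maximal weight in $D_p$, so that $w(\pi_p)=n+o(n)$. Let $\gamma^{ij}$ be a path of maximal weight in $n[z^j,b^i]^{\eps_n}$. If $\gamma^{ij}$ meets $D_a$, adding the two bounds in \eqref{eq:small} gives
\[
w(\gamma^{ij})+w(\gamma^{ij}\cap D_a)\le n(2+F(b^i-z^j))+o(n).
\]
By \eqref{eq:large}, it follows that $w(\gamma^{ij}\cap D_a)=o(n)$. The part of $\gamma^{ij}$ outside the sets $D_p$ splits into boundedly many subpaths whose boxes avoid these sets. Its weight is thus at most $nF(b^i-z^j)+o(n)$. Hence $\gamma^{ij}$ collects $n+o(n)$ in each of $D_{z^j}$ and $D_{b^i}$.

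Let $S$ be the union of the $\pi_p$ and of the parts of the $\gamma^{ij}$ inside the sets $D_p$. We may assume that $w(S)/n\to d+3+\delta$ for some $\delta\ge0$. Since $\#S=o(n)$, Chernoff's bound gives
\begin{equation}\label{eq:Scost}
\sS^+(w(S'))\ge\theta_*w(S')-o(n)\qquad\text{for }S'\subset S .
\end{equation}
By (G3), $\theta_*\delta\le2^d\phi(1)\le2^d\phi'(1)$, so $\delta<1/8$. By the definition of $\delta$, the path $\gamma^{ij}$ shares weight at least $(1-\delta)n-o(n)$ with each of $\pi_{z^j}$ and $\pi_{b^i}$.

For $s\in(0,1)$, let $p(s)$ be the first site of $\pi_p$ at which the accumulated weight reaches $sn$. The shared weight shows that, for every $t\in(\delta,1/2)$ and all large $n$,
\[
z^j(1-t)\le b^i(t)\qquad\text{for }j\ne i .
\]

Next let $s'<s$, and suppose that $z^j(s)\le a(s')$. The box between these two sites has $d-1\ge2$ macroscopic sides, so it is not narrow. Follow $\pi_{z^j}$ up to $z^j(s)$, cross this box, and follow $\pi_a$ from $a(s')$. By (G2), this chain has weight at least $n(s+1-s'+F(a-z^j))-o(n)$, which contradicts \eqref{eq:small}. The two sites are ordered in all coordinates other than $j$. Hence $z^j(s)_j>a(s')_j$ for large $n$. Combining this with the previous display, we get
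\begin{equation}\label{eq:order}
a(1-t)_j<b^i(t)_j\qquad\text{for }j\ne i,\ t\in(\delta,1/2),\ n\text{ large}.
\end{equation}

\subsection*{Counting tolls}
Let $t\in(\delta,1/2)$ and $t<s\le1-t$. Take a line in direction $i$ that meets $[a(s),b^i(t)]$, and let $Q$ be its part strictly between $D_a$ and $D_{b^i}$. Follow $\pi_a$ up to $a(s)$, then $Q$, then $\pi_{b^i}$ from $b^i(t)$. By \eqref{eq:small}, we get $T(Q)\le n(m\ell-(s-t))+o(n)$. Therefore
\begin{equation}\label{eq:tollcost}
\sS^-(T(Q))\ge n\phi(s-t)-o(n).
\end{equation}

For $s=1-t$, \eqref{eq:order} supplies at least $2^{d-1}$ such lines for each $i\in\{1,2\}$. All the resulting intervals are disjoint. By (G3), \eqref{eq:Scost} and \eqref{eq:tollcost},
\[
(d+3+\delta)\theta_*+2^d\phi(1-2t)\le c .
\]
Letting $t\downarrow\delta$ and using convexity gives $\theta_*\delta\le2^{d+1}\phi'(1)\delta$. By the choice of $\ell$, this forces $\delta=0$. We may now take $t$ arbitrarily small, and then these terms use up the entire bound $c$.

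Put $s=\beta/2$. Suppose that $a(s)\ne a(1-s)$ along a subsequence. We may assume that the two sites differ in a fixed coordinate $j$. Choose $i\in\{1,2\}$ with $i\ne j$, and let $t<s$. Some line in direction $i$ meets $[a(s),b^i(t)]$ but not $[a(1-t),b^i(t)]$. It adds $\phi(s-t)$ to the previous count. Letting $t\downarrow0$ gives $c+\phi(s)\le c$, which is false.

So $a(s)=a(1-s)$ for large $n$. This site $x$ has weight at least $(1-\beta)n$, and \eqref{eq:badscale} gives $\sS^+(w_x)\ge(\theta_*+\beta)n$. The set $S\setminus\{x\}$ has weight at least $(d+2)n-o(n)$. Apply (G3) to $w_x$, to $w(S\setminus\{x\})$ and to the $2^d$ intervals above. This gives
\[
(\theta_*+\beta)+(d+2)\theta_*+2^d\phi(1-2t)\le c
\]
for every small $t>0$. Letting $t\downarrow0$ yields $c+\beta\le c$, a contradiction. Hence $\uI(e)\le c<\oI(e)$. \qed

\end{document}
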